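\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{comparison}{Lemma~\ref{comparison:lemma}}

\newcommand{\na}[1]{\mathit{#1}}
\newcommand{\IZFR}{\mathit{IZF_R}}
\newcommand{\PCA}{\Pi^1_2\mbox{-}\mathit{CA}_0}
\newcommand{\ph}{\varphi}
\newcommand{\st}{\mid}
\newcommand{\forces}{\Vdash}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\concat}{{}^\frown}
\newcommand{\pow}{\mathcal P}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Tr}{\mathit{Tr}}

\title[Intuitionistic replacement and $\Pi^1_2$ comprehension]{Intuitionistic
replacement and\\ $\Pi^1_2$ comprehension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that intuitionistic Zermelo--Fraenkel set theory, with
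replacement in place of collection, proves the 1-consistency of
classical Zermelo set theory with the power set operation iterated
along any $\Sigma^1_2$-described countable ordinal whose existence is
provable in $\PCA$. The proof combines forcing over trees with a form
of bar recursion that computes bounds on ranks.
\end{abstract}

\maketitle


\section{Introduction}
\label{introduction:section}

Let $a$ be a set, and suppose that for each $x \in a$ there is a $y$
satisfying $\ph(x,y)$. The collection schema asserts that a single set
contains such a $y$ for every $x \in a$. The replacement schema asserts
this only when $y$ is unique. Over the remaining axioms of $\na{ZF}$ the
two are interchangeable, since one can map $x$ to the least rank at
which a witness occurs. Intuitionistically there need not be a least
rank, and one obtains two theories: $\na{IZF}$, with collection, and
$\IZFR$, with replacement.

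The second theory has the existence property, as Myhill
\cite{myhill} showed. The first is equiconsistent with $\na{ZF}$, by a
double-negation interpretation due to Friedman \cite{friedman:73}.
Friedman and \v{S}\v{c}edrov \cite{friedman:scedrov} proved that the
two theories are different. Whether they differ in consistency strength
has been an open question since the early 1970's, and it has been
conjectured that $\na{ZF}$ proves the consistency of $\IZFR$ (see
\cite{crosilla,friedman:scedrov,goodman}). Powell \cite{powell}
interpreted $\na{ZF}$ in $\IZFR$ with the help of an axiom of double
complement, but that axiom is not provable even in $\na{IZF}$
\cite{jeon:hanson}. There is a parallel question for impredicative type
theory, where Carneiro \cite{carneiro} has recently obtained the
consistency of $\na{ZF}$ without choice, but with a form of the
excluded middle.

Our subject is lower bounds for $\IZFR$, and it is easy to say where the
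difficulty lies. The theory can iterate the power set operation along any
relation that is well-founded in the inductive sense, and, with Boolean
truth values, the result is a model of classical Zermelo set theory,
$\na{Z}$. This model has many well-orderings of its own. But they
support induction only for Boolean-valued predicates, and so they cannot
be used to continue the iteration. The method therefore gives the
consistency of $\na{Z}$ + ``$V_\alpha$ exists'' when $\alpha$ comes from
a system of ordinal notations with a constructive well-ordering proof.
Theories of this kind, with $\alpha$ below the Bachmann--Howard ordinal,
appear in Rathjen's analysis \cite{rathjen} of constructive theories
with power sets. We know of no published lower bound for $\IZFR$ that
goes beyond recursive $\alpha$.

We will show that one can take for $\alpha$ any countable ordinal with
a $\Sigma^1_2$ description whose existence is provable in the subsystem
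$\PCA$ of classical second-order arithmetic. For example, for each $n$,
one can take the least $\alpha$ for which there is a chain
\[
L_{\alpha_0} \prec_{\Sigma_1} L_{\alpha_1} \prec_{\Sigma_1} \cdots
\prec_{\Sigma_1} L_{\alpha_n}, \qquad \alpha_0 < \cdots < \alpha_n = \alpha
\]
(see \cite[Chapter VII]{simpson}). Already for $n = 1$ this exceeds the
least recursively Mahlo ordinal, and the least $\Pi_k$-reflecting
ordinal for every $k$ \cite{richter:aczel}. We also find that $\PCA$ is
conservative over $\IZFR$ for implications between $\Pi^1_2$ sentences,
when these are read as assertions of inductive well-foundedness. These
results do not decide whether $\IZFR$ is as strong as $\na{ZF}$. In
particular, they do not reach $\na{Z}$ + ``$V_{\omega_1}$ exists.''

The main step replaces a pigeonhole argument. Classically, as $\alpha$
increases, the set of $\Sigma^1_2$ sentences with witnesses of rank less
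than $\alpha$ must stop growing. Arguments of this sort fail
constructively; for instance, the Bourbaki--Witt fixed point theorem can
fail in a topos \cite{bauer:lumsdaine}. We show instead that the growth
can be made to pause, in a forcing extension, for as long as a given
construction requires. To do so we use a recursion that resembles
Spector's bar recursion \cite{spector}, justified by a comparison
argument like the one for Buchholz's distinguished sets
\cite{buchholz:75}.

The paper is organized as follows. Section~\ref{background:section}
fixes terminology and states the results, in terms of a notion of
boundedness for $\Pi^1_1$ formulas. In Section~\ref{forcing:section} we
show that forcing with a tree preserves $\IZFR$, and explain how to
reason classically about branches. Section~\ref{bounding:section}
establishes the basic closure properties of the bounded formulas, and
Section~\ref{stabilizing:section} contains the main step. In
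Section~\ref{iterating:section} we iterate that step and derive the
theorems.


\section{Background}
\label{background:section}

The theory $\IZFR$ is based on intuitionistic logic. Its axioms are
extensionality, pairing, union, power set, and infinity, together with
the schemas of separation, $\in$-induction, and replacement for
arbitrary formulas. By $\na{Z}$ we mean the classical theory with all of
these axioms except replacement. We write $\na{Z_2}$ for classical
second-order arithmetic with full comprehension, and refer to
\cite{simpson} for its subsystems $\na{ACA_0}$ and $\PCA$. Definitions
and arguments about sets are carried out in $\IZFR$ unless we say
otherwise. A \emph{definable set} is one given by a formula
$\lambda(x)$, without parameters, such that $\IZFR$ proves
$\exists! x \; \lambda(x)$.

If $\prec$ is a relation on a set, its \emph{accessible} elements form
the least subset that contains $x$ whenever it contains every
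$y \prec x$. The relation is \emph{well-founded} if every element is
accessible. In that case separation yields induction on $\prec$ for all
formulas, and replacement yields definition by recursion. In particular
there is a \emph{collapsing function}, given by
$\rho(x) = \{ \rho(y) \st y \prec x \}$.

A \emph{tree} is a set of finite sequences that contains the empty
sequence $\seq{}$ and is closed under initial segments. The entries can
be arbitrary sets, and membership in a tree need not be decidable. A
tree is well-founded if the child relation on it is, or, equivalently,
if $\seq{}$ is accessible. Branches are always infinite.

A \emph{real} is a function from $\omega$ to $\omega$. We code pairs of
reals by interleaving, and view a real as a function of two arguments by
means of Cantor's pairing function. A \emph{normal form} for a $\Pi^1_1$
formula $\psi(X,Y)$ is a primitive recursive description of a tree
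$K(X,Y) \subseteq \omega^{<\omega}$ with two properties: whether
$\sigma$ is in $K(X,Y)$ depends only on the first $|\sigma|$ values of
$X$ and $Y$; and $\na{ACA_0}$ proves that $\psi(X,Y)$ holds if and only
if $K(X,Y)$ has no branch. A \emph{ranking} of $K(X,Y)$ in a set $A$ is
a function $h : \omega^{<\omega} \to A$ such that
$h(\tau) \in h(\sigma)$ whenever $\tau \in K(X,Y)$ is a child of
$\sigma$.

Fix a primitive recursive enumeration $\sigma_0, \sigma_1, \ldots$ of
$\omega^{<\omega}$, without repetitions, in which each sequence comes
after its proper initial segments. Thus $|\sigma_i| \leq i$. Let
$C_K(X,A)$ be the tree of all sequences
\[
\seq{(y_0,a_0), \ldots, (y_{k-1},a_{k-1})}, \qquad
y_i \in \omega, \quad a_i \in A,
\]
such that $a_i \in a_j$ whenever $i < k$, $\sigma_i$ is a child of
$\sigma_j$, and $\sigma_i \in K(X,\seq{y_0,\ldots,y_{k-1}})$. A branch
of $C_K(X,A)$ amounts to a real $Y$ together with a ranking of $K(X,Y)$
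in $A$.

Say that $\psi(X,Y)$ is \emph{bounded} if there are a normal form $K$
and a definable set $\Lambda$ such that $\IZFR$ proves
\[
\mbox{for every real $X$, the tree $C_K(X,\Lambda)$ is not well-founded.}
\]
We call $X$ the input and $Y$ the output. Notice that we are not asking
$\IZFR$ to produce a branch. It only has to show that the search for a
witness with rank bounded by $\Lambda$ cannot be refuted by induction.

\begin{theorem}
\label{bounded:thm}
Let $\psi(X,Y)$ be a $\Pi^1_1$ formula with no other free variables. If
$\PCA$ proves $\forall X \; \exists Y \; \psi(X,Y)$, then $\psi$ is
bounded.
\end{theorem}

From this we will obtain the lower bound described in the introduction.

\begin{theorem}
\label{consistency:thm}
Let $\ph(Y)$ be a $\Sigma^1_2$ formula with no other free variables, and
suppose that $\PCA$ proves that some $Y$ satisfying $\ph$ codes a
well-ordering. Then $\IZFR$ proves the 1-consistency of $\na{Z}$
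together with the axiom ``some $Y$ satisfying $\ph$ codes a
well-ordering whose order type $\alpha$ is such that $V_\alpha$
exists.''
\end{theorem}

A $\Pi^1_2$ sentence $\Phi$, such as the assertion that a given
recursive operation preserves well-orderings, can be put in the form
``for every $Y$, the tree $K(Y)$ has a branch.'' Let $\Phi^*$ be the
sentence ``for every set $A$, the tree $C_K(A)$ is well-founded,'' where
we have dropped the unused argument $X$. In $\na{ZFC}$, the sentences
$\Phi$ and $\Phi^*$ are equivalent.

\begin{theorem}
\label{conservation:thm}
If $\Phi$ and $\Psi$ are $\Pi^1_2$ sentences and $\PCA$ proves
$\Phi \to \Psi$, then $\IZFR$ proves $\Phi^* \to \Psi^*$.
\end{theorem}

Here again the double-negation interpretation does not suffice, because
$\Phi^*$ speaks only of well-orderings that can be ranked by sets.


\section{Forcing with a tree}
\label{forcing:section}

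In this section we associate two models with each tree. The first is
intuitionistic and satisfies all of $\IZFR$. The second is classical,
and we will only need its second-order part.

Fix a tree $T$. For $U \subseteq T$ closed under extensions, let $jU$ be
the least subset of $T$ that includes $U$ and contains a node whenever
it contains all the children of that node. If $t \in jU$ we say that $U$
\emph{bars} $t$. By induction, $jU$ is closed under extensions, and
$jU \cap U' \subseteq j(U \cap U')$ whenever $U'$ is closed under
extensions. It follows that $j$ preserves binary intersections. So the
sets $U$ with $jU = U$ form a complete Heyting algebra, $H(T)$, in which
meets are intersections and joins are obtained by applying $j$ to
unions. Its least element is the set of accessible nodes. Hence $0 = 1$
holds in $H(T)$ if and only if $T$ is well-founded.

We allow every set $x$ to serve as a name, and write $\dom x$ for
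$\{ w \st \exists u \; (u,w) \in x \}$. Let $[u]$ be
$j \{ v \in T \st u \mbox{ is an initial segment of } v \}$, and define
\begin{align*}
\val{z \in x} & = \bigvee_{(u,w) \in x} [u] \land \val{z = w}, \\
\val{x = y} & = \bigwedge_{(u,w) \in x} ([u] \to \val{w \in y}) \land
  \bigwedge_{(u,w) \in y} ([u] \to \val{w \in x}).
\end{align*}
This extends to all formulas as usual; the meets and joins over all
names exist by separation. Write $t \forces \ph$ for $t \in \val{\ph}$.
Restriction to the extensions of a node $t$ commutes with $j$, and hence
with all the operations of $H(T)$. Forcing is therefore \emph{local}: if
two trees contain $t$ and have the same nodes extending $t$, they define
the same forcing relation at those nodes.

\begin{theorem}
\label{forcing:thm}
If $\IZFR$ proves a sentence $\ph$, it proves that $\val{\ph} = 1$ for
every tree $T$.
\end{theorem}

For the logical rules and the axioms other than replacement, the usual
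verification \cite{grayson} applies. It uses only $\in$-induction and
explicitly given names, such as
$\{ (u,w) \st w \in \dom x, \; u \forces w \in x \land \ph(w) \}$ for
separation and $\{ \seq{} \} \times \pow(T \times \dom x)$ for power
set. The usual verification of replacement, however, appeals to
collection, because a set has many names. We need two lemmas, which
single out one of them. For $t, v \in T$, write $(v,y) \prec (t,x)$ if
$v$ \emph{properly} extends $t$ and $v \forces y \in x$.

\begin{lemma}
\label{induction:lemma}
Induction on $\prec$ holds for every formula $\theta(t,x)$.
\end{lemma}

\begin{proof}
Suppose that $\theta$ holds of a pair whenever it holds of all its
predecessors. Let $P(x)$ be the set of $t \in T$ with the following
property: $\theta(v,y_k)$ holds whenever $v \supseteq t$ and
$y_0, \ldots, y_k$ are names such that $v$ forces $y_0 = x$ and each
$y_{i+1} \in y_i$. Clearly $P(x)$ is closed under extensions, and
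$\val{x = x'} \cap P(x) \subseteq P(x')$.

We claim that $P(x)$ is in $H(T)$. Suppose that all the children of $t$
are in $P(x)$, and let $v$ and $y_0, \ldots, y_k$ be as above. If $v$ is
longer than $t$ there is nothing to prove. If $v = t$, then for every
$(v',z) \prec (t,y_k)$ the node $v'$ extends a child of $t$, and the
sequence $y_0, \ldots, y_k, z$ gives $\theta(v',z)$. So $\theta(t,y_k)$
holds.

Now we show that $P(x) = T$, by $\in$-induction. If $P(w) = T$ for every
$w \in \dom x$, then $\val{y \in x} \subseteq P(y)$ for every $y$, by
the claim. This gives $\theta(v,y_k)$ when $k > 0$. It also gives
$\theta$ at every predecessor of $(v,y_0)$, and hence $\theta(v,y_0)$.
\end{proof}

Let $E(x) = \bigcup_{w \in \dom x} \dom w$ and
$D(x) = \pow(T \times E(x))$. If $v \forces y \in x$, then $v$ forces
$y$ to be equal to an element of $D(x)$, namely,
$\{ (u,z) \in T \times E(x) \st u \forces z \in y \}$. Since $D(x)$ is a
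set, Lemma~\ref{induction:lemma} and replacement justify the recursive
definitions
\begin{align*}
c(t,x) & = \{ (v, c(v,y)) \st (v,y) \prec (t,x), \; y \in D(x) \}, \\
r(t,x) & = \{ r(v,y) \st (v,y) \prec (t,x), \; y \in D(x) \}.
\end{align*}

\begin{lemma}
\label{canonical:lemma}
If $t \forces x = x'$, then $c(t,x) = c(t,x')$ and $r(t,x) = r(t,x')$.
Moreover, $t \forces x = c(t,x)$.
\end{lemma}

\begin{proof}
For the first assertion, use induction on $(t,x)$. If $v$ properly
extends $t$, each $y \in D(x)$ with $v \forces y \in x$ is forced by $v$
to be equal to some $y' \in D(x')$ with $v \forces y' \in x'$, and
conversely. By the inductive hypothesis, $c$ and $r$ take the same
values at $(v,y)$ as at $(v,y')$. Notice that, as a result, the
defining equations remain true when the condition $y \in D(x)$ is
dropped.

For the second assertion, use induction again. If $(v,y) \prec (t,x)$,
then $v$ forces $c(v,y) = y$ and $y \in x$. So
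$t \forces c(t,x) \subseteq x$. Conversely, suppose $v \supseteq t$ and
$v \forces y \in x$. For each child $v'$ of $v$, the pair $(v',c(v',y))$
is in $c(t,x)$, and so $v' \forces y \in c(t,x)$. Hence $v$ forces this
as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{forcing:thm}]
Suppose $t \forces \forall x \in a \; \exists! y \; \ph(x,y)$. Consider
the set of pairs $(v,w)$ such that $v \supseteq t$, $w \in \dom a$, and
$v \forces w \in a \land \ph(w,y)$ for some $y$. By
Lemma~\ref{canonical:lemma}, $c(v,y)$ depends only on $(v,w)$. So the
pairs $(v,c(v,y))$ form a set $b$, and $t$ forces
$\forall x \in a \; \exists y \in b \; \ph(x,y)$.
\end{proof}

Now let $\Lambda$ be a definable set, given by $\lambda(x)$. By the same
argument, $\{ (v,c(v,x)) \st v \forces \lambda(x) \}$ is a set, and it
names the singleton of $\Lambda$. Taking the union, we obtain a name
$\dot\Lambda$, definable from $T$, with
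$\val{\lambda(\dot\Lambda)} = 1$. Define
\[
F_\Lambda(T,t) = r(t,\dot\Lambda).
\]

\begin{proposition}
\label{local:prop}
$F_\Lambda(T,t)$ depends only on $t$ and the set of nodes of $T$ that
extend $t$.
\end{proposition}

\begin{proof}
By Lemma~\ref{canonical:lemma}, $F_\Lambda(T,t) = r(t,x)$ for any $x$
such that $t \forces \lambda(x)$, and
$r(t,x) = \{ r(v,y) \st (v,y) \prec (t,x) \}$. The claim follows from
the locality of forcing, by induction on $\prec$.
\end{proof}

We turn to the classical model. Given a tree $S$, let $B(S)$ be the
complete Boolean algebra of regular elements of $H(S)$. It has the same
$0$ and $1$ as $H(S)$. For a proposition $p$, let $\iota(p)$ be the join
of $\{ 1 \st p \}$ in $B(S)$. Take any set $D$ that includes $\omega$,
$S$, and the sets under discussion, and is closed under pairs and finite
sequences. Consider the $B(S)$-valued second-order structure with domain
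$D$, in which $k$-ary relation variables range over all functions from
$D^k$ to $B(S)$. Every $R \subseteq D^k$, including equality, gives rise
to a relation constant, whose value at $\bar x$ is
$\iota(\bar x \in R)$. The following have value $1$:
\begin{enumerate}
\item the laws of classical logic with equality, and full comprehension;
\item every true sentence $\forall \bar x \; (\theta \to \theta')$ in
  which $\theta$ and $\theta'$ are built from relation constants using
  $\top$, $\bot$, $\land$, $\lor$, and $\exists$;
\item the second-order induction axiom for each well-founded relation on
  a subset of $D$;
\item the assertion that $S$ has a branch.
\end{enumerate}
The first is standard, and the second holds because $\iota$ preserves
finite meets and arbitrary joins. For the third, let $b$ be the value of
the hypothesis of the induction axiom for a predicate $P$, and show
$b \leq P(x)$ by induction on $x$. For the fourth, the branch is the
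predicate that gives each $s \in S$ the value $\lnot\lnot[s]$. Here we
use the facts that $[s]$ is the join of the values of the children of
$s$, and that two nodes of the same length with a common extension are
equal. In particular, the structure satisfies $\na{Z_2}$.

We will say that a statement holds \emph{classically} if it has value
$1$ in this structure for every tree $S$. The quantifiers will always be
restricted to the sets under discussion, so the choice of $D$ is
immaterial. Facts established in $\IZFR$ enter a classical argument by
way of (2) and (3). For example, it holds classically that a tree with a
ranking has no branch.

\begin{proposition}
\label{transfer:prop}
A tree is well-founded if and only if, classically, it has no branch.
\end{proposition}

\begin{proof}
The forward direction follows from (3). Conversely, if $S$ classically
has no branch, then $0 = 1$ in $B(S)$, by (4).
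\end{proof}

Proposition~\ref{transfer:prop} is in the spirit of Barr's theorem
\cite{barr}. Interpreting falsity by the statement to be proved is
Friedman's device \cite{friedman:78}, and related forcing translations
have been applied to accessibility by Buchholz \cite{buchholz:81} and
to arithmetic by Coquand and Hofmann \cite{coquand:hofmann}.


\section{Bounding witnesses}
\label{bounding:section}

Say that a tree \emph{carries} a real if it comes with a map to
$\omega^{<\omega}$ that preserves lengths and initial segments.
Classically, each branch then determines a real. For example, $C_K(X,A)$
carries $Y$, and any tree carries any fixed real.

\begin{lemma}
\label{ranking:lemma}
Suppose $S$ carries $X$ and $Y$, and, classically, $K(X,Y)$ has no
branch whenever $X$ and $Y$ come from a branch of $S$. Then there is a
set $A$, definable from the data, such that, classically, $K(X,Y)$ has a
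ranking in $A$ whenever $X$ and $Y$ come from a branch of $S$.
\end{lemma}

\begin{proof}
Consider the tree of pairs $(s,\sigma)$ of equal length such that
$s \in S$ and the values carried by $s$ put $\sigma$ in $K(X,Y)$. By
Proposition~\ref{transfer:prop}, it is well-founded. Let $A$ be the
range of its collapsing function, $\rho$. Given a branch
$s_0, s_1, \ldots$ of $S$, set $h(\sigma) = \rho(s_{|\sigma|},\sigma)$
for $\sigma \in K(X,Y)$, and $h(\sigma) = h(\seq{})$ otherwise.
\end{proof}

\begin{lemma}
\label{criterion:lemma}
Let $\psi(X,Y)$ be $\Pi^1_1$, and let $S(X)$ be a definable family of
trees carrying a real $Y$. Suppose $\IZFR$ proves, for every $X$, that
$S(X)$ is not well-founded, and that, classically, $\psi(X,Y)$ holds
along each of its branches. Then $\psi$ is bounded, with respect to any
normal form.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the union, over all reals $X$, of the sets given by
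Lemma~\ref{ranking:lemma}. Classically, a branch of $S(X)$ yields a
branch of $C_K(X,\Lambda)$. By Proposition~\ref{transfer:prop}, if the
second tree were well-founded, the first would be too.
\end{proof}

In particular, boundedness does not depend on the normal form. The next
lemma allows us to apply a bounded formula to an input that is only
given along a branch. It will be essential that \emph{every} node on the
branch provides a bound.

\begin{lemma}
\label{extension:lemma}
Suppose $\psi$ is bounded, by means of $K$ and $\Lambda$. For every tree
$T$ carrying a real $X$ there is a tree $T^+$, definable from the data
and carrying $X$ and a real $Y$, with the following properties.
\begin{enumerate}
\item If $T^+$ is well-founded, so is $T$.
\item Classically, every branch of $T^+$ determines a branch of $T$ with
  the same real $X$, and for each node $t$ on the latter, $K(X,Y)$ has a
  ranking in $F_\Lambda(T,t)$.
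\end{enumerate}
\end{lemma}

\begin{proof}
Write $\xi(t)$ for the part of $X$ carried by $t$. The nodes of $T^+$
are the sequences $p = \seq{(t_i,y_i,a_i)}_{i < k}$ such that
\begin{itemize}
\item $\seq{} \subsetneq t_0 \subsetneq t_1 \subsetneq \cdots$ are nodes
  of $T$, and $y_i \in \omega$;
\item $a_i \in \dom \dot\Lambda$ and $t_i \forces a_i \in \dot\Lambda$;
\item $t_i \forces a_i \in a_j$ whenever $\sigma_i$ is a child of
  $\sigma_j$ and $\sigma_i \in K(\xi(t_i),\seq{y_0,\ldots,y_i})$.
\end{itemize}
Let $t(p)$ be $t_{k-1}$, or $\seq{}$ if $k = 0$.

Let $\dot X$ be the natural name for the real carried by $T$, so that
each $t$ forces $\dot X$ to extend $\xi(t)$. It is forced to be total,
since every node is barred by its children. If $\dot p$ names the
sequence of pairs $(y_i,a_i)$, then $t(p)$ forces $\dot p$ to be in
$C_K(\dot X,\dot\Lambda)$.

Suppose $T^+$ is well-founded. We show by induction on $p$ that $t(p)$
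forces $\dot p$ to be accessible in that tree. Suppose $v \supseteq t(p)$
forces that $z$ is a child of $\dot p$. Then $v$ is barred by nodes
$v' \supsetneq v$ that force $z = \dot p \concat (y_k,a_k)$ for some
numeral $y_k$ and some $a_k \in \dom \dot\Lambda$. For each of these,
$p \concat (v',y_k,a_k)$ is in $T^+$, and so $v'$ forces $z$ to be
accessible. Hence $v$ does too, which completes the induction. Thus
$\seq{}$ forces $C_K(\dot X,\dot\Lambda)$ to be well-founded. By
Theorem~\ref{forcing:thm} it also forces the negation. So $0 = 1$ in
$H(T)$, which proves (1).

For (2), the branch of $T$ consists of the initial segments of the nodes
$t_i$. Given $t \subseteq t_m$, set $h(\sigma_i) = r(t_{m+i+1},a_i)$.
Since $(t_{m+i+1},a_i) \prec (t,\dot\Lambda)$, the values of $h$ are in
$F_\Lambda(T,t)$. If $\sigma_i \in K(X,Y)$ is a child of $\sigma_j$,
then $j < i$ and $(t_{m+i+1},a_i) \prec (t_{m+j+1},a_j)$. So
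$h(\sigma_i) \in h(\sigma_j)$.
\end{proof}

We can read any real $V$ as a \emph{list} of reals, with domain
$\dom V = \{ e \st V(e,0) = 0 \}$ and entries $V_e(i) = V(e,i+1)$. Let
$K_e(X)$ be the tree of those $\sigma$ such that the $e$th oracle
machine, given $\sigma$ and the first $|\sigma|$ values of $X$, does not
halt in fewer than $|\sigma|$ steps. The branches of these trees are the
$\Pi^0_1(X)$ classes of reals. Call a list $J$ a \emph{jump} of $X$ if
$J_e$ is a branch of $K_e(X)$ for each $e \in \dom J$, and $K_e(X)$ has
no branch for each $e \notin \dom J$. This is a $\Pi^1_1$ property, and
it implies that $\dom J$ is essentially the hyperjump of $X$.

\begin{proposition}
\label{closure:prop}
\mbox{}
\begin{enumerate}
\item Suppose $\psi(X,Y)$ is bounded, $\psi'(X,Y')$ is $\Pi^1_1$, and
  $\theta(X,Y,Y')$ is arithmetic. If $\na{Z_2}$ proves
  $\psi \to \exists Y' \; \theta$ and $\psi \land \theta \to \psi'$,
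  then $\psi'$ is bounded.
\item If $\psi_1$ and $\psi_2$ are bounded, so is
  $\psi_1(X,Y_1) \land \psi_2((X,Y_1),Y_2)$, with output $(Y_1,Y_2)$.
\item The formula ``$J$ is a jump of $X$'' is bounded.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case we apply Lemma~\ref{criterion:lemma}. For (1), write
$\theta$ as $\exists f \; \theta_0(X,Y,Y',f)$, where $\theta_0$ is
$\Pi^0_1$. Let $S(X)$ be the tree of finite attempts to build a branch
of $C_K(X,\Lambda)$ together with $Y'$ and $f$ satisfying $\theta_0$.
Classically, every branch of $C_K(X,\Lambda)$ can be completed in this
way. So $S(X)$ is not well-founded, by
Proposition~\ref{transfer:prop}.

For (2), let $T = C_{K}(X,\Lambda)$ be the tree given by the boundedness
of $\psi_1$. It carries $(X,Y_1)$. Apply Lemma~\ref{extension:lemma} to
$\psi_2$, and let $S(X) = T^+$.

For (3), we use the familiar fact that hyperjumps can be read off from
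leftmost branches. Let $U$ be the natural decidable tree whose branches
are the lists $J$ such that $J_e$ is a branch of $K_e(X)$ for each
$e \in \dom J$. It is not well-founded, since the constant function $1$
is a branch. Classically, a leftmost branch $J$ of $U$ is a jump of $X$:
if $e \notin \dom J$ and $K_e(X)$ had a branch, inserting it as the
$e$th entry would move $J$ to the left.

Let $S(X)$ consist of those $s \in U$ such that, for all $i < |s|$ and
$m < s(i)$, if $(s \restriction i) \concat m$ is in $U$, then it is
accessible in $U$. Classically, a branch of $S(X)$ is a leftmost branch
of $U$. Suppose $S(X)$ were well-founded. We show by induction that each
$s \in S(X)$ is accessible in $U$, which is impossible for
$s = \seq{}$. It suffices to show, by a side induction on $m$, that each
$s \concat m \in U$ is accessible in $U$. But the side inductive
hypothesis puts $s \concat m$ in $S(X)$, and then the main inductive
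hypothesis applies.
\end{proof}


\section{Stabilizing a list of witnesses}
\label{stabilizing:section}

Write $K_e(X,Y)$ for $K_e((X,Y))$, and $C_e(X,A)$ for $C_{K_e}(X,A)$.
The statements ``for some $Y$, the tree $K_e(X,Y)$ has no branch''
enumerate the $\Sigma^1_2$ statements about $X$. Call $V$ a
\emph{witness list} for $X$ if $K_e(X,V_e)$ has no branch for each
$e \in \dom V$. Suppose we have a construction that starts from $X$ and
$V$ and turns up a new witness list $V'$. The following theorem says
that we can arrange for $V'$ to verify nothing new.

\begin{theorem}
\label{stabilizing:thm}
Let $\chi(X,V,V',Y)$ be a $\Pi^1_1$ formula. Suppose that
\begin{equation}
\label{hyp:eq}
\chi(X,V,V',Y) \land \mbox{$V'$ is a witness list for $X$}
\end{equation}
is bounded, with input $(X,V)$ and output $(V',Y)$. Then
\begin{equation}
\label{concl:eq}
\chi(X,V,V',Y) \land \mbox{$V, V'$ are witness lists for $X$} \land
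\dom V' \subseteq \dom V
\end{equation}
is bounded, with input $X$ and output $(V,(V',Y))$.
\end{theorem}

The proof occupies the remainder of the section. Informally, we decide
for $e = 0, 1, 2, \ldots$ whether to put $e$ in the domain of $V$. We
first explore everything that can happen if $e$ is left out. This
produces a bound, and we then allow $e$ to be put in with a witness
ranked by that bound.

We begin by choosing a normal form $K$ for \eqref{hyp:eq}. Above the
node $\seq{0}$, place a normal form for $\chi$. Put
$\seq{e+1} \concat \sigma$ in $K$ unless the first $|\sigma| + 1$ values
of the input and output show that $e \notin \dom V'$, or that some
initial segment of $\sigma$ is not in $K_e(X,V'_e)$. With this choice, a
ranking of $K$ in a set yields a ranking of $K_e(X,V'_e)$ in the same
set, for every $e \in \dom V'$. Let $\Lambda$ be a corresponding
definable set, and fix a real $X$.

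A \emph{state} is a function $q$, defined on a finite subset of
$\omega$, whose value at $e$ is a pair $(A,c)$ with $c \in C_e(X,A)$.
Write $q' \lhd q$ if $q'$ results from $q$ by replacing each of the
nodes $c$ by one of its children. The states with a given domain and
given sets $A$ form a set, and we say that $q$ is \emph{void} if it is
accessible under $\lhd$. Since $\emptyset \lhd \emptyset$, the empty
state is not void. For $e \notin \dom q$, let $q[e,A]$ be the extension
of $q$ that takes the value $(A,\seq{})$ at $e$. If $q[e,A]$ is void and
$A' \subseteq A$, then $q[e,A']$ is void, since
$C_e(X,A') \subseteq C_e(X,A)$.

A \emph{position} of depth $n$ is a sequence $s = \seq{q_0,\ldots,q_n}$
of states such that $q_0 = \emptyset$ and, for each $e < n$, either
\begin{itemize}
\item $q_{e+1} \lhd q_e$, in which case we say that $s$ \emph{skips}
  $e$; or
\item $q_{e+1} \lhd q_e[e,A]$ for some $A$.
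\end{itemize}
A position describes part of a list $V$. If $e$ is skipped, we set
$V(e,i) = 1$ for every $i$. Otherwise we set $V(e,0) = 0$, and read the
values of $V_e$ from the nodes of $C_e(X,A)$ that appear in the states.
A position of depth $n$ determines the first $n$ values of $V$.

Let $f$ be a partial function on positions, possibly a definable class.
Let $\Tr_f(s)$ be the least collection that contains $s$ and, with each
$u = \seq{q_0,\ldots,q_n}$, contains
\begin{itemize}
\item every $u \concat q$ with $q \lhd q_n$; and
\item if $u \in \dom f$, every $u \concat q$ with $q \lhd q_n[n,f(u)]$.
\end{itemize}
This is a set, by replacement and recursion on the depth. If $s$ has
last state $q_n$, define
\[
L^-_f(s) = \bigcup_{q \lhd q_n} \Tr_f(s \concat q), \qquad
L_f(s) = \{ s \} \cup L^-_f(s).
\]
Thus $L_f(s)$ is the part of $\Tr_f(s)$ in which $n$ is not put in the
list, and it does not depend on $f(s)$. For $u \in L^-_f(s)$ we have
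$L_f(u) \subseteq \Tr_f(u) \subseteq L^-_f(s)$.

For a set $R$ of positions, let $G(R)$ be the union of the sets
$F_\Lambda(T,t)$, where $t \in T$ and $T$ ranges over \emph{all} trees
whose nodes are sequences of initial segments of elements of $R$. This
is a set, by power set and replacement, and it is monotone in $R$. Say
that $s = \seq{q_0,\ldots,q_n}$ is \emph{safe for $R$} if $q_e[e,G(R)]$
is void for every $e$ that $s$ skips. A position that is safe for $R$ is
safe for every subset of $R$. Say that $s$ is \emph{$f$-active} if it is
safe for $L_f(s)$.

We would like to have $f(s) = G(L_f(s))$ at the $f$-active positions,
and $f$ undefined elsewhere. This specification is not monotone, and it
refers to deeper positions, so we approach it by approximations. Say
that $s$ is \emph{$f$-closed} if every $f$-active element of $L^-_f(s)$
is in $\dom f$. An \emph{approximation} is a set function $f$ such that
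\begin{enumerate}
\item[(a)] each $s \in \dom f$ is $f$-active and $f$-closed, and
  $f(s) = G(L_f(s))$; and
\item[(b)] the relation $u \in L^-_f(s)$ is well-founded on $\dom f$.
\end{enumerate}

\begin{lemma}
\label{comparison:lemma}
If $f$ and $g$ are approximations and $s$ is both $f$-closed and
$g$-closed, then $L_f(s) = L_g(s)$.
\end{lemma}

The proof is a double induction, given in the Appendix. It follows that
any two approximations agree on their common domain, so the union of all
of them is a definable class function, $f_\infty$. We write $\Tr$, $L$,
$L^-$, and ``active'' for the notions associated with $f_\infty$.

\begin{lemma}
\label{union:lemma}
Every $s \in \dom f_\infty$ is active, and $f_\infty(s) = G(L(s))$.
\end{lemma}

\begin{proof}
Let $f$ be an approximation with $s \in \dom f$. Suppose that
$u \in L^-_f(s)$ is in the domain of an approximation $g$. Then $u$ is
both $f$-closed and $g$-closed, so $L_f(u) = L_g(u)$. Hence $u$ is
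$f$-active, and so it is in $\dom f$. Thus $f$ and $f_\infty$ have the
same restriction to $L^-_f(s)$, and $L(s) = L_f(s)$.
\end{proof}

We can now define the tree that will witness the boundedness of
\eqref{concl:eq}. Let $N = \Tr(\seq{\emptyset})$. Let $R$ be either of
the operations $L$ and $\Tr$. For $u, s \in N$, write $u <_R s$ if
\[
\mbox{$u \in R(s)$, $u$ is deeper than $s$, and $u$ is safe for $R(u)$.}
\]
Notice that this implies $R(u) \subseteq R(s)$. Let $T_{R,s}$ be the
tree of sequences $\seq{s_1,\ldots,s_k}$ with
$s_k <_R \cdots <_R s_1 <_R s$. It carries $V$, and hence $(X,V)$, so we
can form the tree $T_{R,s}^+$ of Lemma~\ref{extension:lemma} for the
formula \eqref{hyp:eq}. Let $S_{R,s}$ consist of those nodes of
$T_{R,s}^+$ whose values for $V$ and $V'$ do not exhibit an element of
$\dom V' \setminus \dom V$. Finally, let $S(X)$ be the disjoint union of
all the trees $S_{R,s}$, with their roots identified.

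Classically, \eqref{concl:eq} holds along every branch of $S(X)$. Indeed,
\eqref{hyp:eq} holds by Lemma~\ref{extension:lemma}; the states provide
a ranking of $K_e(X,V_e)$ for each $e \in \dom V$; and the inclusion
holds by the definition of $S_{R,s}$. By Lemma~\ref{criterion:lemma}, it
only remains to show that $S(X)$ is not well-founded.

\begin{lemma}
\label{limit:lemma}
If $S(X)$ is well-founded, so are $<_L$ and $<_{\Tr}$.
\end{lemma}

\begin{proof}
It suffices to show that each $T = T_{R,s}$ is well-founded. First
observe that for $t = \seq{s_1,\ldots,s_k} \in T$, with $k > 0$, we have
\begin{equation}
\label{local:eq}
F_\Lambda(T,t) \subseteq G(R(s_k)).
\end{equation}
To see this, let $T'$ be the tree of nodes of $T$ that are comparable
with $t$. Their entries are initial segments of elements of $R(s_k)$,
and $F_\Lambda(T,t) = F_\Lambda(T',t)$ by Proposition~\ref{local:prop}.

By Proposition~\ref{transfer:prop} and Lemma~\ref{extension:lemma}, it
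is enough to show classically that $T^+$ has no branch. Suppose it has
one. We obtain reals $V$, $V'$, and $Y$, and positions
$s_1, s_2, \ldots$ whose union is an infinite sequence of states
$q_0, q_1, \ldots$. Since $S_{R,s}$ is well-founded, the branch leaves
it, and so there is an $e \in \dom V' \setminus \dom V$. Take $k > e$.
Then $s_k$ skips $e$, and since $s_k$ is safe for $R(s_k)$, the state
$q_e[e,G(R(s_k))]$ is void.

On the other hand, by Lemma~\ref{extension:lemma}, our choice of $K$,
and \eqref{local:eq}, the tree $K_e(X,V'_e)$ has a ranking in
$G(R(s_k))$. So $C_e(X,G(R(s_k)))$ has a branch. Also, the restrictions
of $q_e, q_{e+1}, \ldots$ to $\dom q_e$ form a $\lhd$-descending
sequence. Putting the two together gives an infinite $\lhd$-descending
sequence starting from $q_e[e,G(R(s_k))]$, a contradiction.
\end{proof}

\begin{lemma}
\label{total:lemma}
If $<_L$ is well-founded, every active $s \in N$ is in $\dom f_\infty$.
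\end{lemma}

\begin{proof}
Use induction on $<_L$. Suppose $s$ is active and every active element
of $L^-(s)$ is in $\dom f_\infty$. Let $f$ be the restriction of
$f_\infty$ to $L^-(s)$, extended by $f(s) = G(L(s))$. Then
$L_f(u) = L(u)$ for every $u \in L(s)$. So $f$ satisfies (a), by
Lemma~\ref{union:lemma} and the inductive hypothesis. It satisfies (b)
because the relation in question is included in $<_L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stabilizing:thm}]
Suppose $S(X)$ is well-founded. We show by induction on $<_{\Tr}$ that
if $s = \seq{q_0,\ldots,q_n} \in N$ is safe for $\Tr(s)$, then $q_n$ is
void. The position $\seq{\emptyset}$ skips nothing and the empty state
is not void, so this gives the required contradiction.

Such an $s$ is active. By the preceding lemmas, $f_\infty(s)$ is defined
and equal to $A = G(L(s))$. Suppose $q \lhd q_n[n,A]$, and let
$u = s \concat q$. Then $\Tr(u) \subseteq \Tr(s)$, and $u$ skips the
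same numbers as $s$. So $u$ is safe for $\Tr(u)$, and $q$ is void by the
inductive hypothesis. Since $q$ was arbitrary, $q_n[n,A]$ is void.

Now suppose $q \lhd q_n$, and again let $u = s \concat q$. This time $u$
skips $n$ as well. But $\Tr(u) \subseteq L(s)$, so
$G(\Tr(u)) \subseteq A$, and $q_n[n,G(\Tr(u))]$ is void by what we have
just shown. So $u$ is safe for $\Tr(u)$, and $q$ is void by the
inductive hypothesis. Since $q$ was arbitrary, $q_n$ is void.
\end{proof}

The pattern of running a computation on a provisional answer, and using
the result to correct that answer, is the one found in Spector's
interpretation of comprehension \cite{spector}. There the recursion stops
because the functional that controls it is continuous. Here $G$ need not
be continuous, and it is the loss of safety that stops the recursion.
Forming the union over all possible counterexamples, in place of
choosing one, is the method of Diller and Nahm \cite{diller:nahm}; it is
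used with well-founded trees as bounds in \cite{avigad:towsner}. Our
approximations play the role that distinguished sets play in
well-ordering proofs \cite{buchholz:75}. These have been used
constructively by Setzer \cite{setzer}, and classically, for a stable
ordinal, by Arai \cite{arai}. In our setting there is no notation system
and no linear order.


\section{Iterating the construction}
\label{iterating:section}

By an \emph{$n$-chain over $X$} we mean a tuple of reals
$(V_0,J_0,\ldots,V_{n-1},J_{n-1},J)$ such that, setting $Z_0 = X$ and
$Z_{i+1} = ((Z_i,V_i),J_i)$, the following hold:
\begin{enumerate}
\item for $i < n$, $V_i$ is a witness list for $Z_i$, and $J_i$ is a
  jump of $(Z_i,V_i)$;
\item for $i < n$, if $K_e(Z_i,Y)$ has no branch for some $Y$ recursive
  in $Z_n$, then $e \in \dom V_i$;
\item $J$ is a jump of $Z_n$.
\end{enumerate}
In the presence of (3), condition (2) can be expressed arithmetically,
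using $J$. So we can regard ``$n$-chain'' as a $\Pi^1_1$ notion.

\begin{lemma}
\label{chain:lemma}
For each $n$, the formula ``$Y$ is an $n$-chain over $X$'' is bounded.
\end{lemma}

\begin{proof}
Use induction on $n$ in the metatheory. A $0$-chain is just a jump. For
the inductive step, let $\chi(X,V,V',(J_0,Y))$ say that $J_0$ is a jump
of $(X,V)$; that $Y$ is an $n$-chain over $((X,V),J_0)$, whose last real
$Z_n$ we call $Z$; and that $e \in \dom V'$ whenever $K_e(X,W)$ has no
branch for some $W$ recursive in $Z$. The last clause is expressed using
the jump of $Z$ contained in $Y$. From that jump one can arithmetically
define a witness list $V'$ satisfying the clause, by taking witnesses of
least index. So the formula \eqref{hyp:eq} is bounded, by the inductive
hypothesis and Proposition~\ref{closure:prop}. By
Theorem~\ref{stabilizing:thm}, so is \eqref{concl:eq}. But
\eqref{concl:eq} implies that $V$ and $J_0$, followed by $Y$, form an
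$(n+1)$-chain over $X$. Now apply Proposition~\ref{closure:prop}(1).
\end{proof}

The next lemma is a standard kind of compactness argument; see
\cite{pacheco:yokoyama,suzuki:yokoyama} for similar uses of finite
chains.

\begin{lemma}
\label{compactness:lemma}
Suppose $\psi$ is $\Pi^1_1$ and $\PCA$ proves
$\forall X \; \exists Y \; \psi(X,Y)$. Then for some $n$, $\na{Z_2}$
proves that for every $n$-chain over $X$, some $Y$ recursive in $Z_n$
satisfies $\psi(X,Y)$.
\end{lemma}

\begin{proof}
Suppose not. By compactness there is a model $\mathcal M$ of $\na{Z_2}$
with reals $X, V_0, J_0, V_1, J_1, \ldots$ such that, for every standard
$n$, conditions (1) and (2) hold and no $Y$ recursive in $Z_n$ satisfies
$\psi(X,Y)$. Let $\mathcal M'$ be the submodel with the same numbers
whose sets are those that are recursive, in the sense of $\mathcal M$,
in some $Z_n$. Because of the jumps $J_i$, the model $\mathcal M'$
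satisfies $\na{ACA_0}$, and every $\Pi^0_1$ class with parameters in
$\mathcal M'$ that has an element in $\mathcal M$ has one in
$\mathcal M'$. So $\Pi^1_1$ formulas are absolute between the two
models.

In $\mathcal M'$, any $\Sigma^1_2$ formula with parameters and a free
number variable $m$ is equivalent to ``for some $Y$, the tree
$K_{e(m)}(Z_i,Y)$ has no branch,'' for some standard $i$ and some
function $e$ in $\mathcal M'$. By (1), (2), and absoluteness, this holds
in $\mathcal M'$ if and only if $e(m) \in \dom V_i$. So $\mathcal M'$
satisfies $\PCA$, and contains a $Y$ satisfying $\psi(X,Y)$. By
absoluteness, this contradicts the choice of $\mathcal M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bounded:thm}]
Take $n$ as in Lemma~\ref{compactness:lemma}. For $Y$ recursive in
$Z_n$, the jump $J$ in an $n$-chain allows us to express $\psi(X,Y)$
arithmetically. So the result follows from Lemma~\ref{chain:lemma} and
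Proposition~\ref{closure:prop}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{consistency:thm}]
Let $\psi$ be the $\Pi^1_1$ formula, with a dummy input and with output
$(Y,Y')$, which says that $Y$ codes a well-ordering and $Y'$ witnesses
the leading quantifier of $\ph(Y)$. It is bounded, by
Theorem~\ref{bounded:thm}. As in Section~\ref{stabilizing:section},
choose the normal form $K$ so that it contains $\seq{0} \concat \sigma$
for every finite descending sequence $\sigma$ in the ordering coded by
$Y$.

Argue in $\IZFR$, and suppose that the theory in question proves
$\exists m \; P(m)$, where $P$ is a $\Delta_0$ formula of arithmetic.
Let $T$ be the tree containing the sequence of $k$ zeros if no $m < k$
satisfies $P$. If $T$ is well-founded, then $P$ has a witness, by
induction on $T$. So it suffices to show that $T^+$ is well-founded,
that is, that $0 = 1$ in $B = B(T^+)$.

Let $A = F_\Lambda(T,\seq{})$. By $\in$-recursion, define sets of
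$B$-valued names
\[
M_x = \bigcup \{ \pow(B \times M_y) \st
  \mbox{$y$ is in the transitive closure of $x$} \}.
\]
Let $A_0 = A \cup \{ \omega \}$, $A_{i+1} = \{ A_i \}$, and
$M = \bigcup_i M_{A_i}$. With the usual values for membership and
equality, $M$ is a $B$-valued model of $\na{Z}$, since the explicit names
needed for the axioms raise the index $i$ by a finite amount. Its reals
are, up to equality, those of the classical structure of
Section~\ref{forcing:section}. Let $\dot M_x = \{ 1 \} \times M_x$. For
$x, y \in A$ with $y \in x$, the statement
$\pow(\dot M_y) \subseteq \dot M_x$ has value $1$.

Over $B$, the tree $T^+$ has a branch. So $T$ has one, and $M$ satisfies
$\forall m \; \lnot P(m)$. By Lemma~\ref{extension:lemma}, we also
obtain $Y$ and $Y'$ satisfying $\psi$, and a ranking $h$ of $K$ in $A$.
Form the name that contains the pair of $\sigma$ and $\dot M_a$ with
value $\val{h(\seq{0} \concat \sigma) = a}$, for each $\sigma$ and each
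$a \in A$. In $M$ it denotes a function $W$ such that
$\pow(W(\tau)) \subseteq W(\sigma)$ whenever $\tau$ is a descending
sequence and a child of $\sigma$.

Now reason in $\na{Z}$. Let $E$ be the union of the range of $W$, and
define $U(a) = E \cap \bigcup_{b <_Y a} \pow(U(b))$ by recursion along
$Y$. By induction, $U(a) \subseteq W(\sigma)$ for every descending
sequence $\sigma$ ending in $a$, and the intersection with $E$ removes
nothing. So $U$ is the cumulative hierarchy along $Y$, and
$V_\alpha = \bigcup_a \pow(U(a))$ is a subset of $W(\seq{})$.

Thus $M$ is a model of the theory in question. Since $M$ is a set, the
soundness theorem applies, and $\exists m \; P(m)$ has value $1$. Hence
$0 = 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conservation:thm}]
Let $\Phi$ and $\Psi$ be given by $K$ and $K'$, respectively. By
Theorem~\ref{bounded:thm}, the formula ``$Y$ is a branch of $K'(X)$, or
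$K(Y)$ has no branch'' is bounded. Assume $\Phi^*$, let $A$ be any set,
and apply Lemma~\ref{extension:lemma} to this formula and the tree
$T = C_{K'}(A)$, which carries a real $X$. Classically, along any branch
of $T^+$, the tree $K'(X)$ has a ranking, and so $K(Y)$ has no branch.
By Lemma~\ref{ranking:lemma}, there is a set $A'$ such that,
classically, any branch of $T^+$ yields a branch of $C_K(A')$. The
latter tree is well-founded by $\Phi^*$. So $T^+$ is well-founded, and
hence so is $T$.
\end{proof}

In each use of Theorem~\ref{stabilizing:thm}, the bound for the rest of
the chain has to be available in advance. For this reason the argument
yields chains of each finite length, but not an infinite one. We do not
know whether Theorem~\ref{bounded:thm} holds with $\na{Z_2}$ in place of
$\PCA$.


\section*{Appendix: Comparing approximations}

Here we prove the lemma that was postponed in
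Section~\ref{stabilizing:section}. We use three observations. First, if
$s$ is $f$-closed, so is every element of $L_f(s)$. Second, if $g$
extends the restriction of $f$ to $L^-_f(s)$, then
$L_f(s) \subseteq L_g(s)$. Third, if $f$ and $g$ have the same
restriction to $L^-_f(s)$, then $L_f(s) = L_g(s)$. The last two are
proved by induction on the depth.

\begin{comparison}
If $f$ and $g$ are approximations and $s$ is both $f$-closed and
$g$-closed, then $L_f(s) = L_g(s)$.
\end{comparison}

\begin{proof}
Fix $f$ and $g$. We prove the lemma for $s$ under the assumption that it
holds for every $u \in L^-_f(s) \cap \dom f$. This suffices: by (b) for
$f$, the lemma then holds for all elements of $\dom f$, and so the
assumption is always satisfied.

We first show, by induction on the depth, that each $u \in L^-_f(s)$ is
in $L^-_g(s)$, and that if $u \in \dom f$, then $g(u)$ is defined and
equal to $f(u)$. The first claim follows from the inductive hypothesis
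for the parent of $u$, or directly if the parent is $s$. It implies that
$u$ is $g$-closed. If $u \in \dom f$, our assumption gives
$L_f(u) = L_g(u)$, so $u$ is $g$-active. Since $s$ is $g$-closed, $u$ is
in $\dom g$, and $g(u) = G(L_g(u)) = f(u)$.

Next we show, by induction on $u \in \dom g$ using (b) for $g$, that if
$u \in L^-_f(s)$, then $u \in \dom f$. For such a $u$ we have
$L^-_f(u) \subseteq L^-_f(s)$. By the previous paragraph, $g$ extends
the restriction of $f$ to this set, and so
$L^-_f(u) \subseteq L^-_g(u)$. By the inductive hypothesis, every
element of $L^-_f(u) \cap \dom g$ is therefore in $\dom f$. So $f$ and
$g$ have the same restriction to $L^-_f(u)$, and $L_f(u) = L_g(u)$.
Since $u$ is $g$-active, it is $f$-active, and since $s$ is $f$-closed,
$u$ is in $\dom f$.

Thus $f$ and $g$ have the same restriction to $L^-_f(s)$, and
$L_f(s) = L_g(s)$.
\end{proof}


\end{document}
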